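\documentclass{article}
\usepackage[margin=1.125in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

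\title{Sharp bounds on the Colin de Verdi\`ere number of graph blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Colin de Verdi\`ere number $\mu$ of graphs obtained from a fixed base graph by replacing each vertex with a large clique, and we determine how far it can exceed the Hadwiger number $h$. Every such blow-up satisfies $h-1\le\mu\le(2+o(1))h$, and the constant $2$ is best possible. For almost every base graph the constant is $1$: if the base is a random graph on $K$ vertices with edge probability $p$, then its large balanced blow-ups on $n$ vertices have $\mu\sim n/\sqrt{\log_{1/(1-p)}K}$. The upper bounds do not use the Strong Arnold Property. They follow from a bound on the corank of a Schr\"odinger operator by the value of a covering linear program, with leading constant one.
\end{abstract}

\section{Introduction}

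The \textit{Colin de Verdi\`ere number} $\mu(H)$ of a graph $H$ is, roughly, the largest multiplicity of the second eigenvalue of a Schr\"odinger operator on $H$, subject to a transversality condition \cite{CdV}. It is minor-monotone, and the conditions $\mu\le2$, $\mu\le3$ and $\mu\le4$ characterize outerplanar, planar and linklessly embeddable graphs (see the survey \cite{HLS}). Much less is known when $\mu$ is large.

The basic lower bound comes from the \textit{Hadwiger number} $h(H)$, the largest $r$ for which $K_r$ is a minor of $H$. Since $\mu(K_r)=r-1$, we have $\mu(H)\ge h(H)-1$. This leads to the following question.

\begin{question}\label{q:broad}
To what extent is a large value of $\mu$ explained by a large complete minor?
\end{question}

We answer this question, with the sharp constant, for large graphs that have a bounded number of vertex types.

\subsection{Background and motivation}

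Given a graph $G$ on $K$ vertices, let $G[m]$ be the graph obtained by replacing each vertex with a clique of size $m$ and each edge with a complete bipartite graph. Dividing a graph parameter of $G[m]$ by $m$ and letting $m$ grow is the usual way to pass to its fractional version. For the chromatic number this gives the fractional chromatic number. For the Hadwiger number it gives the fractional Hadwiger number, which is described by linear programs \cite{Fox,HW}.

For $\mu$, the standard upper bounds leave an unbounded gap. Take $G$ to be a random graph with edge probability $1/2$, and write $n=Km$. Complete minors give a lower bound of about $n/\sqrt{\log_2K}$, whereas treewidth and edge counting give upper bounds linear in $n$. Moreover, conjectures of Kotlov, Lov\'asz and Vempala \cite{KLV} and of McCarty \cite{McC} predict that the upper bounds have the right order. We therefore consider the following fractional form of Question~\ref{q:broad}.

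\begin{question}\label{q:main}
Is there a constant $C$ such that $\mu(G[m])\le(C+o(1))\,h(G[m])$ as $m\to\infty$, for every graph $G$? If so, what is the least such $C$, and what is the ratio for a typical $G$?
\end{question}

\subsection{Our results}

We settle Question~\ref{q:main}. Our general upper bound shows that $C=2$ works for every base graph, even if the cliques have different sizes. Two case studies show that both ends of the resulting range occur.

\begin{itemize}
\item If $G$ is complete multipartite with many large parts, then $\mu/h$ is close to $2$. Thus the least constant is exactly $2$.
\item If $G$ is random, then $\mu/h$ is close to $1$. This gives an asymptotic formula for $\mu(G[m])$ for almost every $G$.
\end{itemize}

The difficulty in the upper bounds is that the entries of a Schr\"odinger operator may live on arbitrarily many scales. We replace the operator by a nonnegative matrix of bounded spectral radius that fixes its kernel. We then count the closed walks of this matrix, in a way that loses no constant factor.

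\subsection{Organization}

Section~\ref{sec:prelim} contains definitions and the published theorems that we use. We state our results in Section~\ref{sec:results} and discuss earlier work in Section~\ref{sec:related}. The general upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Sections~\ref{sec:multi} and~\ref{sec:random} treat multipartite and random base graphs.

\section{Set-up and Preliminaries}\label{sec:prelim}

\subsection{Notation}

Graphs are finite and simple, and $[K]=\{1,\dots,K\}$. Two sets of vertices \emph{touch} if they intersect or are joined by an edge. A \emph{bramble} is a family of nonempty connected vertex sets, any two of which touch. For weights $w$ we write $w(S)=\sum_{a\in S}w_a$.

Let $\bM$ be a real symmetric matrix indexed by a set $V$. We write $\bM[U]$ for its principal submatrix on $U\subseteq V$, and $\R^U$ for the space of vectors in $\R^V$ supported on $U$. When $\bM$ is clear from the context, we set
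\[
Q(\ff,\bg)=\ff^T\bM\bg,\qquad Q(\ff)=Q(\ff,\ff).
\]
We call $\bM$ \emph{admissible} if its off-diagonal entries are nonpositive and it has at most one negative eigenvalue, counted with multiplicity. By interlacing, principal submatrices of admissible matrices are admissible.

A set $U$ is \emph{definite} if $\bM[U]$ is positive definite; the empty set is definite. The \emph{coupling} of two definite sets is
\begin{equation}\label{eq:coupling}
c(U,U')=\max\left\{|Q(\ff,\bg)| \,:\, \ff\in\R^U,\ \bg\in\R^{U'},\ Q(\ff)\le1,\ Q(\bg)\le1\right\}.
\end{equation}
If $\bM[U\cup U']$ is positive semidefinite, then $c(U,U')\le1$ by the Cauchy--Schwarz inequality.

\subsection{Formal set-up}

For a graph $H$, let $\cM(H)$ be the set of real symmetric matrices $\bM$ indexed by $V(H)$ such that
\begin{itemize}
\item for $u\ne v$, we have $M_{uv}<0$ if $uv$ is an edge and $M_{uv}=0$ otherwise;
\item $\bM$ has exactly one negative eigenvalue.
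\end{itemize}
Such a matrix has the \emph{Strong Arnold Property} if the only symmetric matrix $\mathbf X$ that vanishes on the diagonal and on the edges and satisfies $\bM\mathbf X=0$ is $\mathbf X=0$. The number $\mu(H)$ is the largest corank of a matrix in $\cM(H)$ with this property. We write $\mu^*(H)$ for the largest corank of any matrix in $\cM(H)$, so that $\mu(H)\le\mu^*(H)$.

Let $G$ be a graph on $[K]$. A \emph{blow-up} of $G$ is a graph $H$ whose vertex set is partitioned into nonempty cliques $V_1,\dots,V_K$, called \emph{classes}, such that $V_a$ and $V_b$ are completely joined if $ab\in E(G)$ and have no edges between them otherwise. We write $m_a=|V_a|$, $n=\sum_am_a$, and $V_S=\bigcup_{a\in S}V_a$ for $S\subseteq[K]$.

\subsection{Useful theorems}

We use the following standard properties of $\mu$ \cite{CdV,HLS}.

\begin{theorem}\label{thm:basic}
If $H'$ is a minor of $H$, then $\mu(H')\le\mu(H)$. We have $\mu(K_r)=r-1$. If $H$ has an edge, then $\mu(H)$ is the maximum of $\mu$ over the components of $H$.
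\end{theorem}

The next fact goes back to Stieltjes (see \cite[Chapter 6]{BP}).

\begin{theorem}\label{thm:stieltjes}
The inverse of a positive definite matrix with nonpositive off-diagonal entries is entrywise nonnegative.
\end{theorem}

The last three theorems are needed only in the case studies. Recall that a graph is \emph{chordal} if it has no induced cycle of length at least four.

\begin{theorem}[Mitchell and Yengulalp \cite{MY}]\label{thm:MY}
If $F$ is a chordal graph on $n$ vertices, then $\mu(F)+\mu(\overline F)\ge n-2$.
\end{theorem}

\begin{theorem}[Gavril \cite{Gav}]\label{thm:gavril}
Every chordal graph is the intersection graph of a family of nonempty subtrees of a finite tree.
\end{theorem}

\begin{theorem}[Bollob\'as, Catlin and Erd\H{o}s \cite{BCE}; see also \cite{Tho}]\label{thm:BCE}
Fix $p\in(0,1)$ and let $b=1/(1-p)$. With probability tending to $1$ as $K\to\infty$, the random graph $G\sim G(K,p)$ has $h(G)=(1+o(1))K/\sqrt{\log_bK}$.
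\end{theorem}

\section{Results}\label{sec:results}

\subsection{General results}

Our main theorem holds for every base graph and for all class sizes.

\begin{theorem}[General bound for blow-ups]\label{thm:main}
For every $K\ge1$ and $\eps>0$ there is an $n_0$ such that every blow-up $H$ of a $K$-vertex graph with at least $n_0$ vertices satisfies
\[
h(H)-1\ \le\ \mu(H)\ \le\ \mu^*(H)\ \le\ (2+\eps)\,h(H).
\]
\end{theorem}

In particular, on large blow-ups the Strong Arnold Property changes the largest corank by a factor of at most $2+o(1)$. It matters here that the classes are cliques. The star $K_{1,r}$ with $r\ge3$ has $h=\mu=2$, while $\mu^*\ge r-1$.

\subsection{Case study: when the base graph is multipartite}

The constant in Theorem~\ref{thm:main} cannot be lowered. This is a quick consequence of known results.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $J\ge2$, and let $G$ be the complete multipartite graph with $J$ parts of size $J$. Then for every $m\ge1$,
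\[
\mu(G[m])\ \ge\ \left(2-\frac4J\right)h(G[m]).
\]
\end{theorem}

\subsection{Case study: when the base graph is random}

For a typical base graph the factor $2$ disappears.

\begin{theorem}[Random base graphs]\label{thm:random}
Fix $p,\eps\in(0,1)$ and let $b=1/(1-p)$. There are integers $m_0(K)$ such that, with probability tending to $1$ as $K\to\infty$, the graph $G\sim G(K,p)$ has the following property. For every $m\ge m_0(K)$, each of $h(G[m])$, $\mu(G[m])$ and $\mu^*(G[m])$ lies between
\[
(1-\eps)\frac{Km}{\sqrt{\log_bK}}\qquad\text{and}\qquad(1+\eps)\frac{Km}{\sqrt{\log_bK}}.
\]
\end{theorem}

\begin{remark}[Comparison with the conjectured behavior]
Take $p=1/2$, apply Theorem~\ref{thm:random} to both $G$ and $\overline G$, and let $H=G[m]$. Then $H$ has about $n^2/4$ edges, and $\overline H$ is a subgraph of $\overline G[m]$. Hence both $\mu(H)$ and $\mu(\overline H)$ are at most $(1+\eps)n/\sqrt{\log_2K}$. For large $K$, these graphs satisfy neither the bound $\mu(H)+\mu(\overline H)\ge n-2$ conjectured in \cite{KLV} nor the bound $|E(H)|\le\mu(H)\,n$ implied by the conjecture in \cite{McC}.
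\end{remark}

\begin{remark}[Scope]
The base graph is fixed before the blow-up grows, and our thresholds $n_0$ and $m_0$ are very large. We determine the worst-case and the typical value of the ratio $\mu/h$. We do not determine $\lim_m\mu(G[m])/m$ for each individual $G$, nor do we prove that this limit exists.
\end{remark}

\section{Related Work}\label{sec:related}

Our work draws on two bodies of literature, one on $\mu$ and graph minors and one on eigenvalue multiplicity.

\subsection{The Colin de Verdi\`ere number and minors of dense graphs}

Kotlov, Lov\'asz and Vempala \cite{KLV} studied large values of $\mu$ through vector and sphere representations of the complement. Mitchell and Yengulalp \cite{MY} used these representations to prove Theorem~\ref{thm:MY}. In the other direction, $\mu$ is at most the treewidth plus one \cite{GB}, and Pendavingh \cite{Pen} proved that a connected graph has at least $\binom{\mu+1}{2}-1$ edges. For the graphs of Theorem~\ref{thm:random}, both of these upper bounds are too large by a factor of order $\sqrt{\log K}$.

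The closest work on the combinatorial side is that of Fox \cite{Fox} on the fractional Hadwiger number, which describes complete minors of blow-ups by fractional packings of brambles; see also \cite{HW}. Our Lemma~\ref{lem:minor} is the easy direction of that description.

\subsection{Eigenvalue multiplicity and closed walks}

Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ} proved that the second adjacency eigenvalue of a connected graph of bounded degree has sublinear multiplicity. McKenzie, Rasmussen and Srivastava \cite{MRS} related this multiplicity to the number of distinct vertices on a typical closed walk. We take from these papers the strategy of bounding a multiplicity by counting closed walks. In our setting the degrees are linear, the weights are arbitrary and the multiplicity really is linear, so the task is to find its coefficient.

We also borrow three standard devices. The matrix whose walks we count is the iteration matrix of an additive Schwarz method \cite{TW}. The weight we give to a walk is the loop measure (see \cite[Chapter 9]{LL}). Finally, Lemma~\ref{lem:chordal} is a linear-algebraic form of Gromov's principle that finite configurations in hyperbolic space resemble trees \cite{Gro}. We prove what we need about each of them.

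\section{General Upper Bounds}\label{sec:upper}

In this section we bound the corank of an admissible matrix by a fractional cover, and then specialize to blow-ups.

\subsection{Bounds for admissible matrices}

\begin{theorem}[Corank is at most a fractional cover]\label{thm:cover}
For every $L\ge1$, $D\ge1$ and $\eps>0$ there is an $n_1$ such that the following holds. Let $\bM$ be an admissible matrix indexed by a set $V$ of size $n\ge n_1$. Let $U_1,\dots,U_L\subseteq V$ be definite sets with $c(U_i,U_j)\le D$ for all $i,j$. Let $w:V\to[0,1]$ satisfy $w(X)\ge1$ for every $X\subseteq V$ that is contained in none of the $U_i$. Then
\[
\corank\bM\le w(V)+\eps n.
\]
\end{theorem}

\begin{proof}
Let $k=\corank\bM$. Let $\bR_i$ be the matrix $\bM[U_i]^{-1}$, padded with zeros to a matrix indexed by $V$. Put $\theta=1/(2LD)$ and
\[
\bP_i=\bR_i\bM,\qquad
\bT=\bI-\theta\sum_{i=1}^L\bP_i,\qquad
\bT_i=\bT-\theta(\bI-\bP_i)=(1-\theta)\bI-\theta\sum_{i'\ne i}\bP_{i'}.
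\]

\begin{claim}\label{cl:nonneg}
The matrices $\bT$ and $\bT_i$ are entrywise nonnegative, and they agree in every column indexed by $U_i$.
\end{claim}

\begin{proof}
Order $V$ so that $U_i$ comes first, and let $\mathbf N$ be the block of $\bM$ with rows in $U_i$ and columns outside $U_i$. Then
\[
\bI-\bP_i=\begin{pmatrix}0&-\bM[U_i]^{-1}\mathbf N\\0&\bI\end{pmatrix}.
\]
This matrix is nonnegative by Theorem~\ref{thm:stieltjes}, and its columns in $U_i$ vanish. The claim follows from the identity $\bT=(1-\theta L)\bI+\theta\sum_i(\bI-\bP_i)$, since $\theta L\le1/2$.
\end{proof}

\begin{claim}\label{cl:trace}
For all $j\ge1$ and all $i$,
\[
k\le\tr\bT^j\le n+(3/2)^j\qquad\text{and}\qquad\tr\bT_i^j\le n(1-\theta)^j+(3/2)^j.
\]
\end{claim}

\begin{proof}
For nonempty $I\subseteq[L]$, let $\bB$ be the matrix formed by placing the matrices $\bR_i^{1/2}$, $i\in I$, side by side. Then $\sum_{i\in I}\bP_i=\bB\bB^T\bM$ has the same nonzero eigenvalues, with algebraic multiplicities, as the symmetric matrix $\bB^T\bM\bB$. The latter has at most one negative eigenvalue. Its blocks satisfy
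\[
\big\|\bR_i^{1/2}\bM\bR_{i'}^{1/2}\big\|=c(U_i,U_{i'})\le D,
\]
so its operator norm is at most $LD$. Hence, for every $I\subseteq[L]$, the eigenvalues of $\theta\sum_{i\in I}\bP_i$ are real, lie in $[-1/2,1/2]$, and include at most one negative number.

It follows that all eigenvalues of $\bT$ and $\bT_i$ lie in $[0,3/2]$. At most one eigenvalue of $\bT$ exceeds $1$, and at most one eigenvalue of $\bT_i$ exceeds $1-\theta$. This gives the upper bounds. The lower bound holds because $\bT$ fixes every vector in $\ker\bM$.
\end{proof}

A \emph{closed walk of length $j$} is a sequence $(v_0,\dots,v_j)$ in $V$ with $v_j=v_0$. We define its \emph{mass} to be
\[
\frac1j\,T_{v_0v_1}T_{v_1v_2}\cdots T_{v_{j-1}v_j}\ \ge0.
\]
The closed walks of length $j$ have total mass $\tr\bT^j/j$.

Fix an integer $q\ge2$, to be chosen at the end, and let $t=\lceil e^q\rceil$. Assume that $n\ge(3/2)^{qt}$. Let $\Lambda$ be the total mass of the closed walks with length between $1$ and $t$, and let $\Lambda_v$ be the mass of those that visit $v$. By Claim~\ref{cl:trace},
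\begin{equation}\label{eq:lower}
\Lambda\ge k\sum_{j=1}^t\frac1j\ge kq.
\end{equation}

By Claim~\ref{cl:nonneg}, a walk that stays in $U_i$ has the same mass for $\bT_i$ as for $\bT$. Since $\bT_i$ is nonnegative, such walks contribute to $\Lambda$ at most
\[
\sum_{j=1}^t\frac{\tr\bT_i^j}{j}\le n\ln(1/\theta)+3(3/2)^t\le n\big(\ln(2LD)+3\big).
\]
A walk that stays in none of the $U_i$ visits a set of vertices of total weight at least $1$. Therefore
\begin{equation}\label{eq:split}
\Lambda\le C_0n+\sum_{v\in V}w_v\Lambda_v,\qquad\text{where }C_0=L\big(\ln(2LD)+3\big).
\end{equation}
It remains to show that $\Lambda_v$ is, on average, not much larger than $q$.

\begin{claim}\label{cl:moment}
We have $\sum_{v}\Lambda_v^q\le2qt\cdot q!\cdot n$.
\end{claim}

\begin{proof}
Fix $v$, and let $\ell_j\ge0$ be the mass of the closed walks of length $j$ that visit $v$. Let $\bT'$ be $\bT$ with row and column $v$ deleted, so that $\ell_j=(\tr\bT^j-\tr(\bT')^j)/j$. For any square matrix $\mathbf A$ we have the identity of formal power series $-\ln\det(\bI-z\mathbf A)=\sum_{j\ge1}z^j\tr\mathbf A^j/j$. Together with Cramer's rule, this gives
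\[
\exp\Big(\sum_{j\ge1}\ell_jz^j\Big)=\frac{\det(\bI-z\bT')}{\det(\bI-z\bT)}=\sum_{j\ge0}(\bT^j)_{vv}\,z^j.
\]
The polynomial $\frac1{q!}\big(\sum_{j=1}^t\ell_jz^j\big)^q$ has degree at most $qt$ and no constant term, and the left-hand side dominates it coefficient by coefficient. Summing its coefficients, we get
\[
\frac{\Lambda_v^q}{q!}\le\sum_{j=1}^{qt}(\bT^j)_{vv}.
\]
Now sum over $v$, and use that $\tr\bT^j\le2n$ for $j\le qt$ by Claim~\ref{cl:trace}.
\end{proof}

Let $a_q=(2qt\cdot q!)^{1/q}$. Using H\"older's inequality, then Claim~\ref{cl:moment} with $w_v\le1$, and then the weighted AM--GM inequality, we find
\[
\sum_vw_v\Lambda_v\le w(V)^{1-1/q}\Big(\sum_vw_v\Lambda_v^q\Big)^{1/q}\le a_q\,w(V)^{1-1/q}n^{1/q}\le a_q\Big(w(V)+\frac nq\Big).
\]
With \eqref{eq:lower} and \eqref{eq:split}, this yields
\begin{equation}\label{eq:final}
k\le\frac{a_q}{q}\Big(w(V)+\frac nq\Big)+\frac{C_0n}{q}.
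\end{equation}
As $q\to\infty$ we have $(2qt)^{1/q}\to e$ and $(q!)^{1/q}/q\to1/e$, so $a_q/q\to1$. Since $w(V)\le n$, we can choose $q$, depending only on $L$, $D$ and $\eps$, so that the right-hand side of \eqref{eq:final} is at most $w(V)+\eps n$. The theorem holds with $n_1=\lceil(3/2)^{qt}\rceil$.
\end{proof}

\subsection{Bounds for blow-ups}\label{sec:upperblow}

Let $H$ be a blow-up of $G$, and fix $\bM\in\cM(H)$. We call a set $S\subseteq[K]$ \emph{negative} if $\bM[V_S]$ has a negative eigenvalue, and \emph{semidefinite} otherwise. To pass from semidefinite sets to definite ones, we discard one vertex from each class. Let $V'$ be the set of remaining vertices, and let $V'_S=V_S\cap V'$.

\begin{lemma}\label{lem:sets}
The following statements hold.
\begin{enumerate}
\item[(a)] Any two negative sets touch in $G$.
\item[(b)] Every negative set contains a negative set that is connected in $G$.
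\item[(c)] If $S$ is semidefinite, then $V'_S$ is definite.
\end{enumerate}
\end{lemma}

\begin{proof}
If negative sets $S$ and $T$ do not touch, then $\bM[V_{S\cup T}]=\bM[V_S]\oplus\bM[V_T]$ has two negative eigenvalues, which contradicts interlacing. This proves (a). For (b), the matrix $\bM[V_S]$ is block diagonal, with one block for each component of the subgraph induced by $S$. One of these blocks has a negative eigenvalue.

For (c), suppose that $\ff\in\R^{V'_S}$ is nonzero and $Q(\ff)=0$. Let $|\ff|$ be its entrywise absolute value. The off-diagonal entries of $\bM$ are nonpositive, so $Q(|\ff|)\le0$. Since $\bM[V_S]$ is positive semidefinite, it follows that $\bM|\ff|$ vanishes on $V_S$. Choose $v$ with $f_v\ne0$, and let $u\in V_S$ be the discarded vertex in the class of $v$. As $f_u=0$, we have $(\bM|\ff|)_u\le M_{uv}|f_v|<0$, a contradiction.
\end{proof}

For semidefinite sets $S$ and $T$ we abbreviate $c(V'_S,V'_T)$ to $c(S,T)$. Note that $c(S,T)=0$ if $S$ and $T$ do not touch, and that $c(S,T)\le1$ if $S\cup T$ is semidefinite.

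\begin{corollary}\label{cor:cover}
For every $K\ge1$, $D\ge1$ and $\eps>0$ there is an $n_2$ such that the following holds whenever $n\ge n_2$. Let $\cF$ be a family of semidefinite sets with $c(S,T)\le D$ for all $S,T\in\cF$. Let $w:[K]\to[0,\infty)$ satisfy $w(S)\ge1$ for every nonempty $S\notin\cF$. Then
\[
\corank\bM\le\sum_{a=1}^Km_aw_a+\eps n.
\]
\end{corollary}

\begin{proof}
We may assume that $\emptyset\in\cF$. We may also replace each $w_a$ by $\min\{w_a,1\}$, which preserves the hypothesis. Give each vertex of $V'$ the weight of its class. If $X\subseteq V'$ is contained in no $V'_S$ with $S\in\cF$, then the set of classes that meet $X$ is nonempty and not in $\cF$, so $X$ has weight at least $1$.

Thus Theorem~\ref{thm:cover} applies to $\bM[V']$ and the at most $2^K$ sets $V'_S$ with $S\in\cF$. For large $n$ it gives $\corank\bM[V']\le\sum_am_aw_a+\eps n/2$. The vectors in $\ker\bM$ that vanish at the $K$ discarded vertices restrict injectively to $\ker\bM[V']$. Hence $\corank\bM\le\corank\bM[V']+K$, and $K\le\eps n/2$ for large $n$.
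\end{proof}

\section{General Lower Bounds}\label{sec:lower}

We next bound the Hadwiger number from below by a covering program of the same kind as in Corollary~\ref{cor:cover}. Comparing the two bounds will prove Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:minor}
Let $H$ be a blow-up of $G$, and let $\cB$ be a bramble in $G$. There is a function $w:[K]\to[0,\infty)$ such that $w(S)\ge1$ for all $S\in\cB$ and
\[
h(H)\ge\sum_{a=1}^Km_aw_a-2^K.
\]
\end{lemma}

\begin{proof}
Choose $w\ge0$ to minimize $\sum_am_aw_a$ subject to $w(S)\ge1$ for all $S\in\cB$. By linear programming duality, there are numbers $y_S\ge0$, $S\in\cB$, with
\[
\sum_{S\in\cB}y_S=\sum_am_aw_a\qquad\text{and}\qquad\sum_{S\ni a}y_S\le m_a\quad\text{for all }a.
\]
A \emph{copy} of $S$ is a set consisting of one vertex from each class $V_a$ with $a\in S$. The constraints allow us to choose $\lfloor y_S\rfloor$ copies of each $S\in\cB$, all pairwise disjoint. Each copy is connected. Any two copies are joined by an edge, because the members of $\cB$ touch and the classes are cliques. Contracting the copies gives a complete minor of order at least $\sum_Sy_S-2^K$.
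\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality follows from Theorem~\ref{thm:basic}, and the second holds by definition. For the third, fix $\bM\in\cM(H)$. By Lemma~\ref{lem:sets}(a), the connected negative sets form a bramble. Let $w$ be the weights that Lemma~\ref{lem:minor} provides for this bramble. By Lemma~\ref{lem:sets}(b), every negative set has weight at least $1$. Define
\[
\cF=\{S\subseteq[K]\,:\,w(S)<1/2\}.
\]
If $S,T\in\cF$, then $w(S\cup T)<1$. So $S$, $T$ and $S\cup T$ are semidefinite, and $c(S,T)\le1$. Every set outside $\cF$ has $2w(S)\ge1$. We apply Corollary~\ref{cor:cover} with $D=1$, the weights $2w$, and $\eps/(2K)$ in place of $\eps$. For large $n$ this gives
\[
\corank\bM\le2\sum_am_aw_a+\frac{\eps n}{2K}\le2h(H)+2^{K+1}+\frac{\eps n}{2K}.
\]
The largest class is a clique, so $h(H)\ge n/K$. Thus the right-hand side is at most $(2+\eps)h(H)$ once $n\ge2^{K+2}K/\eps$.
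\end{proof}

\section{Case study: when the base graph is multipartite}\label{sec:multi}

In a complete multipartite graph with large parts, most branch sets of a large complete minor need two vertices. The parameter $\mu$ suffers no such loss.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $H=G[m]$, which has $n=J^2m$ vertices. Let $F$ be the disjoint union of $J$ cliques of size $Jm$. Then $F$ is chordal, $\mu(F)=Jm-1$, and $\overline F$ is a spanning subgraph of $H$. By Theorems~\ref{thm:basic} and~\ref{thm:MY},
\[
\mu(H)\ge\mu(\overline F)\ge J^2m-Jm-1.
\]
On the other hand, the one-vertex branch sets of a complete minor form a clique, and the clique number of $H$ is $Jm$. All other branch sets have at least two vertices, so $h(H)\le(J^2m+Jm)/2$. Hence
\[
\frac{\mu(H)}{h(H)}\ge2\cdot\frac{J^2-J-1}{J^2+J}\ge2-\frac4J.\qedhere
\]
\end{proof}

\section{Case study: when the base graph is random}\label{sec:random}

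The proof of Theorem~\ref{thm:main} loses a factor of $2$ because it asks for $S\cup T$ to be semidefinite. Corollary~\ref{cor:cover} needs much less, namely that $c(S,T)$ is bounded independently of $m$. We show that for a random base graph this holds for all small sets, after a few vertices of $G$ are removed.

\subsection{The structure of bounded couplings}

We begin with a lemma that involves no randomness.

\begin{lemma}\label{lem:chordal}
For every $L_0$ there is a $D_0$ such that the following holds. Let $\bM$ be admissible, and let $U_1,\dots,U_L$ be definite sets with $L\le L_0$. For some $D\in[1,D_0]$, the graph $\Gamma$ on $[L]$ in which distinct $i$ and $j$ are adjacent if and only if $c(U_i,U_j)\le D$ is chordal.
\end{lemma}

\begin{proof}
Let $D_1=1$ and $D_{r+1}=20L_0^2D_r^2$, and set $D_0=D_{L_0^2+1}$. There are at most $L_0^2$ couplings, so for some $r\le L_0^2+1$ the interval $(D_r,D_{r+1}]$ contains none of them. Take $D=D_r$. Then distinct nonadjacent vertices of $\Gamma$ have coupling greater than $20L_0^2D^2$.

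Suppose that $1,2,\dots,\ell$ is an induced cycle of $\Gamma$ with $\ell\ge4$. Let $\gamma=c(U_1,U_3)>20L_0^2D^2$, and choose $\ff\in\R^{U_1}$ and $\bg\in\R^{U_3}$ with $Q(\ff)=Q(\bg)=1$ and $Q(\ff,\bg)=-\gamma$. Put
\[
\rho=\sqrt{(\gamma-1)/2},\qquad\bx=\frac{\ff+\bg}{2\rho},\qquad E=L_0\sqrt D.
\]
Then $Q(\bx)=-1$ and $Q(\ff,\bx)=Q(\bg,\bx)=-\rho$. Also $\rho>3L_0D$, so $\rho$ exceeds both $D$ and $E$.

Since $\bM$ has at most one negative eigenvalue, $Q$ is positive semidefinite on the hyperplane $\bx^\perp=\{\by:Q(\by,\bx)=0\}$. Thus $\sqrt Q$ is a seminorm on $\bx^\perp$. Define
\[
\eta_i=\max\{|Q(\by,\bx)|\,:\,\by\in\R^{U_i},\ Q(\by)\le1\}.
\]

\begin{claim}\label{cl:near}
There is an $i\in\{4,\dots,\ell\}$ with $\eta_i\le E$.
\end{claim}

\begin{proof}
Suppose not. By rescaling a maximizer, we obtain for each $i\in\{4,\dots,\ell\}$ a vector $\by_i\in\R^{U_i}$ with
\[
Q(\by_i,\bx)=-1\qquad\text{and}\qquad Q(\by_i)\le E^{-2}.
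\]
The vectors $\by_1=\ff/\rho$ and $\by_3=\bg/\rho$ have the same two properties. All differences $\by_i-\by_j$ lie in $\bx^\perp$. If $i$ and $j$ are consecutive on the path $3,4,\dots,\ell,1$, then
\[
Q(\by_i-\by_j)\le\frac{2+2D}{E^2}\le\frac4{L_0^2}.
\]
This path has fewer than $L_0$ edges, so the triangle inequality gives $Q(\by_1-\by_3)<4$. But $Q(\by_1-\by_3)=(2+2\gamma)/\rho^2=4(\gamma+1)/(\gamma-1)>4$.
\end{proof}

Fix $i$ as in Claim~\ref{cl:near}. The vertex $2$ is adjacent to both $1$ and $3$, so $\eta_2\le2D/(2\rho)\le1\le E$. Let $\by\in\R^{U_2}$ and $\bz\in\R^{U_i}$ satisfy $Q(\by),Q(\bz)\le1$. The vector $\by'=\by+Q(\by,\bx)\bx$ lies in $\bx^\perp$, and
\[
Q(\by')=Q(\by)+Q(\by,\bx)^2\le1+E^2.
\]
The same holds for $\bz'=\bz+Q(\bz,\bx)\bx$. By the Cauchy--Schwarz inequality on $\bx^\perp$,
\[
|Q(\by,\bz)|=|Q(\by',\bz')-Q(\by,\bx)Q(\bz,\bx)|\le1+2E^2.
\]
Hence $c(U_2,U_i)\le1+2L_0^2D<20L_0^2D^2$. This is impossible, because $2$ and $i$ are not adjacent.
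\end{proof}

\subsection{Upper bound}

We isolate the property of the base graph that we need. For positive integers $s$ and $t$, we call $G$ \emph{$(s,t)$-separated} if, for any pairwise disjoint nonempty vertex sets $A_1,\dots,A_t,B_1,\dots,B_t$ of size at most $s$, some $A_i$ does not touch some $B_j$.

\begin{theorem}[Upper bound for separated base graphs]\label{thm:separated}
For every $K$ there is an $m_1$ such that, if $G$ is an $(s,t)$-separated graph on $K$ vertices and $m\ge m_1$, then
\[
\mu^*(G[m])\le\left(\frac K{s+1}+8s^2t+1\right)m.
\]
\end{theorem}

\begin{proof}
Fix $\bM\in\cM(G[m])$, and use the notation of Section~\ref{sec:upperblow}. Call a subset of $[K]$ \emph{small} if it is nonempty and has at most $s$ elements. For a family of small sets, its \emph{packing number} is the largest number of pairwise disjoint members. Let $t'=(s+1)t$. We will use the following consequence of separation.

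\begin{itemize}
\item[$(*)$] If two families of small sets both have packing number at least $t'$, then some member of the first does not touch some member of the second.
\end{itemize}
To see this, take $t$ disjoint members of the first family. They meet at most $st$ out of $t'$ disjoint members of the second, which leaves $t$ that are disjoint from all of them.

Apply Lemma~\ref{lem:chordal}, with $L_0=2^K$, to the sets $V'_S$ for which $S$ is small and semidefinite. By Theorem~\ref{thm:gavril}, there are a tree $\cT$, a number $D\in[1,D_0]$, and nonempty subtrees $\cT_S$ such that $\cT_S$ and $\cT_T$ share a node if and only if $c(S,T)\le D$. Here $D_0$ depends only on $K$. Sets with disjoint subtrees have nonzero coupling, so they touch.

Deleting an edge of $\cT$ splits it into two sides. To each side we associate the family of sets $S$ for which $\cT_S$ lies entirely in that side. Every member of one family touches every member of the other, so by $(*)$ one of the two families has packing number less than $t'$. We orient the edge away from such a side. After all edges are oriented, some node $x$ has no outgoing edge. Then the family associated with each component of $\cT-x$ has packing number less than $t'$.

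\begin{claim}\label{cl:pack}
The family of small semidefinite sets $S$ with $x\notin\cT_S$ has packing number less than $3t'$.
\end{claim}

\begin{proof}
Suppose it has $3t'$ disjoint members. The subtree of each lies in a single component of $\cT-x$, and each component accounts for fewer than $t'$ of them. Collect components one at a time, stopping as soon as they account for at least $t'$ members. They then account for fewer than $2t'$, so the remaining components account for more than $t'$. The subtrees in the first group are disjoint from those in the second. Thus every set in the first group touches every set in the second, contrary to $(*)$.
\end{proof}

By Lemma~\ref{lem:sets}(a) and separation, the small negative sets have packing number less than $2t$. Take a maximal disjoint subfamily of these, and a maximal disjoint subfamily of the family in Claim~\ref{cl:pack}. Let $X\subseteq[K]$ be the union of all the chosen sets. Then
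\[
|X|\le s(2t+3t')\le8s^2t.
\]
Let $\cF$ be the family of small sets that avoid $X$. By maximality, each $S\in\cF$ is semidefinite and has $x\in\cT_S$. Hence $c(S,T)\le D_0$ for all $S,T\in\cF$.

Set $w_a=1$ for $a\in X$, and $w_a=1/(s+1)$ otherwise. A nonempty set outside $\cF$ either meets $X$ or has at least $s+1$ elements, so it has weight at least $1$. The theorem follows from Corollary~\ref{cor:cover}, applied with the bound $D_0$ and with $\eps=1/K$.
\end{proof}

Random graphs are separated for all $s$ up to nearly $\sqrt{\log_bK}$.

\begin{lemma}\label{lem:randsep}
Fix $p,\delta\in(0,1)$, let $b=1/(1-p)$, and set
\[
s=\left\lfloor\sqrt{(1-\delta)\log_bK}\right\rfloor,\qquad t=\left\lceil K^{1-\delta/2}\right\rceil.
\]
With probability tending to $1$, the graph $G\sim G(K,p)$ is $(s,t)$-separated.
\end{lemma}

\begin{proof}
There are at most $K^{2st}$ choices of the disjoint sets $A_1,\dots,A_t,B_1,\dots,B_t$. Fix one. Each pair $A_i,B_j$ fails to touch with probability at least $(1-p)^{s^2}\ge K^{\delta-1}$. These $t^2$ events depend on disjoint sets of vertex pairs, so they are independent. The probability that all the pairs touch is therefore at most $\exp(-t^2K^{\delta-1})\le\exp(-tK^{\delta/2})$. By a union bound, $G$ fails to be separated with probability at most $\exp\big(t(2s\ln K-K^{\delta/2})\big)$, which tends to $0$.
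\end{proof}

\subsection{Lower bound}

The matching lower bound comes from complete minors of the base graph itself.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Take a complete minor of $G$ of order $h(G)$. As in the proof of Lemma~\ref{lem:minor}, choosing $m$ disjoint copies of each branch set shows that $h(G[m])\ge m\,h(G)$. By Theorem~\ref{thm:BCE}, with probability tending to $1$ we have, for all $m\ge1$,
\[
h(G[m])-1\ge(1-\eps)\frac{Km}{\sqrt{\log_bK}}.
\]
Now choose $\delta\in(0,1)$ with $(1-\delta)^{-1/2}\le1+\eps/2$, and let $s$ and $t$ be as in Lemma~\ref{lem:randsep}. Then $K/(s+1)\le(1+\eps/2)K/\sqrt{\log_bK}$, while $8s^2t+2=o(K/\sqrt{\log_bK})$. By Lemma~\ref{lem:randsep} and Theorem~\ref{thm:separated}, with probability tending to $1$ we have, for all $m\ge m_1(K)$,
\[
\mu^*(G[m])+1\le(1+\eps)\frac{Km}{\sqrt{\log_bK}}.
\]
Since $h-1\le\mu\le\mu^*$ for every graph, the two displays prove the theorem.
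\end{proof}

\end{document}
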